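\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Spm}{\mathrm{Spm}\,}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\NID}{\mathrm{(NID)}}
\newcommand{\NLD}{\mathrm{(NLD)}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
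\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\lam}{\lambda}

\begin{document}
\title{A short proof of the cut-by-curves criterion for the
log extendability of overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho proved that, over an uncountable field of characteristic $p>0$,
the $\Sigma$-unipotence of the monodromy of an overconvergent isocrystal
along a simple normal crossing divisor can be tested on curves.
We give an elementary proof of this theorem, by lifting an eigenvector of
$t\,\partial/\partial t$ directly from one very general fiber of a
relative annulus. The argument needs no radii of convergence, no
Christol--Mebkhout exponents and no $p$-adic Fuchs theorem, and it
does not pass through the generic fiber.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose
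residue field $k$ has characteristic $p>0$. Let $\ol{X}$ be a smooth
$k$-variety, $Z=\bigcup_{i=1}^r Z_i$ a simple normal crossing divisor on it,
$M_{\ol{X}}$ the corresponding log structure, and $X:=\ol{X}-Z$. Fix also a set
$\Sigma=\prod_{i=1}^r\Sigma_i\subseteq\Z_p^r$ which is $\NID$ and $\NLD$:
a difference of two elements of $\Sigma_i$ is never a non-zero integer and
never a $p$-adic Liouville number. By a theorem of Shiho \cite[3.16]{sigma},
due to Kedlaya \cite{kedlayaI} when $\Sigma=\{0\}$, the overconvergent
isocrystals on $(X,\ol{X})/K$ which extend to log convergent isocrystals on
$(\ol{X},M_{\ol{X}})$ with exponents in $\Sigma$ are those having
$\Sigma$-unipotent monodromy. This paper is about testing
that property on curves.

By a \emph{transversal curve} we mean an exact locally closed immersion
$\iota:(\ol{C},M_{\ol{C}})\hra(\ol{X},M_{\ol{X}})$, where $\ol{C}$ is a smooth
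$k$-curve and $M_{\ol{C}}$ is the log structure of a finite set
$P=\{P_1,\dots,P_s\}$ of separable closed points. Exactness says that
$\ol{C}$ avoids the singular locus $Z_{\sing}$ of $Z$ and that
$\iota^{-1}(Z)=P$ as schemes. We put $C:=\ol{C}-P$ and
$\iota^*\Sigma:=\prod_{j=1}^s\Sigma_{\iota(j)}$, where $Z_{\iota(j)}$ is the
component through $P_j$. The theorem which we reprove is the following.

\begin{thm}[Shiho {\cite[Theorem 0.1]{cut}}]\label{mainthm}
Suppose that $k$ is uncountable, and let $\cE$ be an overconvergent
isocrystal on $(X,\ol{X})/K$. The following are equivalent$:$
\begin{enumerate}
\item $\cE$ has $\Sigma$-unipotent monodromy.
\item For every transversal curve $\iota$, the overconvergent isocrystal
$\iota^*\cE$ on $(C,\ol{C})/K$ has $\iota^*\Sigma$-unipotent monodromy.
\end{enumerate}
\end{thm}

Its model in characteristic $0$ is the curve test for regular singularities
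\cite[II 4.4]{deligne}. Locally along $Z$, the isocrystal $\cE$ gives a
$\nabla$-module $E$ on a family of annuli, and the problem is to deduce the
$\Sigma$-unipotence of $E$ from that of its closed fibers. The proof in
\cite{cut} does this in three steps. It compares the radii of convergence
and the Christol--Mebkhout exponent of the generic fiber with those of very
general closed fibers. It then applies the $p$-adic Fuchs theorem
\cite[12.1]{cmsurvey} to the generic fiber. Finally it returns to the
family by the generization theorem \cite[2.4]{sigma}. Later work on families
of annuli \cite{kedlayafam}, \cite{wang} also builds on the theory of
exponents. For isocrystals with Frobenius structure over a finite field,
where uncountability can be dispensed with, see \cite[1.2]{ae}.

Our proof replaces these three steps by one observation. Let $\theta$ be
the action of $t\,\partial/\partial t$ on $E$ and let $v\neq0$ be a section.
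The set $\Q[\theta]v$ is countable, so restriction to a very general fiber
$E_z$ preserves all Gauss norms on it. Restriction therefore identifies the
closure of $\Q[\theta]v$ with the closure of $\Q[\theta]v_z$. If $E_z$ is
$\Sigma$-unipotent, the second closure contains an eigenvector of $\theta$.
Hence so does the first, and this gives a non-zero $\Sigma$-unipotent
submodule of $E$. One then passes to the quotient.

Several of the ideas involved are taken from earlier work. Points at which
countably many functions attain their norms are already used in
\cite[\S 2.2]{cut}. Constructing horizontal sections as limits of
polynomials in $\theta$, whose convergence is checked on the generic fiber,
is Kedlaya's method \cite[\S 5.3]{kedlayafin}, \cite[\S 3.4]{kedlayaI}; it
was extended to general $\Sigma$ in \cite[2.4]{sigma}. Our polynomials
imitate Dwork's averages over $p$-power roots of unity \cite{dwork}.
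What we add is that the convergence can be checked on a \emph{closed} fiber,
where unipotence is the hypothesis and does not have to be reconstructed
from numerical invariants.

Section 1 contains the definitions and the facts which we quote. Apart from
basic rigid geometry, we quote only that the definition of $\Sigma$-unipotent
monodromy does not depend on the frames used. The implication
(2)$\,\Longrightarrow\,$(1) needs this only for curves, and for curves we
include a proof. In Section 2 we prove a criterion on $\Sigma$-unipotence
in terms of a single fiber (Theorem \ref{onefiber}) and deduce Theorem
\ref{mainthm}.

\section*{Convention}

We write $O_K$ for the ring of integers of $K$ and $\varpi$ for a uniformizer.
Formal schemes are $p$-adic and topologically of finite type over $O_K$, and
$\cP_K$ is the rigid generic fiber of $\cP$. Points of rigid spaces are
classical points. The letters $\lam,\lam'$ denote elements of
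$(0,1)\cap|\ol{K}^{\times}|$, and $A^1_K(I)$ is the locus $|t|\in I$ in the
rigid affine line. A closed point of a $k$-variety is separable if its
residue field is separable over $k$. As in \cite{cut}, the components of a
simple normal crossing divisor are smooth over $k$. Our references for
overconvergent isocrystals are \cite{berthelot} and \cite[\S 2]{kedlayaI}.

\section{Preliminaries}

\subsection{$\nabla$-modules on relative annuli}\label{annuli}

A $\nabla$-module on a smooth rigid space over $K$ is a coherent module with
an integrable connection. It is automatically locally free
\cite[2.2.3]{berthelot}. Hence its rank is locally constant, and kernels and
cokernels of morphisms of $\nabla$-modules commute with pull-back.

Let $\fX=\Spm A$ be a smooth affinoid space, with supremum norm $|\cdot|$ on
$A$. Put $W_{\lam}:=\fX\times A^1_K(\lam,1)$, with projections $\pi_1,\pi_2$.
The ring $R:=\Gamma(W_{\lam},\cO)$ consists of the series
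$\sum_{n\in\Z}a_nt^n$ $(a_n\in A)$ such that $|a_n|\rho^n\to0$ as
$n\to\pm\infty$ for every $\rho\in(\lam,1)$. It is a Fr\'echet space for the
Gauss norms
$$\Bigl|\sum_n a_nt^n\Bigr|_{\rho}:=\max_n|a_n|\rho^n\qquad(\lam<\rho<1).$$
On $R^m$ we take the maximum over the coordinates. The space $W_{\lam}$ is
quasi-Stein, so coherent modules on it have no higher cohomology \cite{kiehl}.

Let $E$ be a $\nabla$-module on $W_{\lam}$. We write $\Gamma(E)$ for its
module of global sections and $\theta$ for the $A$-linear operator
$\nabla(t\,\partial/\partial t)$. For a point $z\in\fX$, we denote by $E_z$
and $v_z$ the restrictions of $E$ and of $v\in\Gamma(E)$ to the annulus
$z\times A^1_K(\lam,1)$. Restriction commutes with $\theta$.

We call $E$ \emph{finitely generated} if there is an $\cO$-linear surjection
$\cO^m\lra E$. Such a surjection splits, because $E$ is locally free and
$H^1$ vanishes. A splitting makes $\Gamma(E)$ a direct summand of $R^m$, hence
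a closed subspace, and gives it norms $|\cdot|_{\rho}$. The resulting
Fr\'echet topology does not depend on the choices, since $R$-linear maps
between such summands are given by matrices over $R$. The Leibniz rule shows
that $\theta$ is continuous.

For $\xi\in\Z_p$, let $M_{\xi}$ be the $\nabla$-module
$(\cO,d+\xi\,\dlog t)$ on $A^1_K(\lam,1)$.

\begin{defn}[{\cite[1.3]{sigma}}]
Let $\Sigma\subseteq\Z_p$. A $\nabla$-module on $W_{\lam}$ is
$\Sigma$-unipotent if it is a successive extension of finitely many
$\nabla$-modules $\pi_1^*F\otimes\pi_2^*M_{\xi}$, with $F$ a $\nabla$-module on
$\fX$ and $\xi\in\Sigma$. We call it eventually $\Sigma$-unipotent if it is
$\Sigma$-unipotent on $W_{\lam'}$ for some $\lam'\geq\lam$.
\end{defn}

$\Sigma$-unipotence is preserved by extensions, by increasing $\lam$ and by
restriction to a fiber. When $\fX$ is a point, it means being a successive
extension of modules $M_{\xi}$ with $\xi\in\Sigma$. These have rank one and
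so are simple. Therefore, when $\fX$ is a point, $\Sigma$-unipotence also
passes to quotients.

A set $\Sigma\subseteq\Z_p$ is $\NID$ if no difference $\xi'-\xi$ of its
elements is a non-zero integer. It is $\NLD$ if all these differences are
$p$-adically non-Liouville, that is,
\begin{equation}\label{nld}
|n+\xi'-\xi|^{-1}=O(\eta^{|n|})\quad(n\in\Z,\ n\to\pm\infty)
\qquad\text{for every }\eta>1,
\end{equation}
where the exponent $|n|$ is the usual absolute value. For a product
$\prod_i\Sigma_i$, the conditions are imposed on each factor.

\subsection{Overconvergent isocrystals and $\Sigma$-unipotent monodromy}

Let $X,\ol{X},Z$ and $\Sigma=\prod_i\Sigma_i$ be as in Introduction.
A \emph{frame} is a pair $(\cP,t)$ of the following kind. The formal scheme
$\cP$ is smooth and affine, and its special fiber is an open subscheme
$\ol{U}$ of $\ol{X}-Z_{\sing}$ with $Z\cap\ol{U}$ non-empty and irreducible.
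The function $t\in\Gamma(\cP,\cO)$ cuts out a smooth relative divisor $\cQ$
with special fiber $Z\cap\ol{U}$. (These are the charted smooth standard
small frames of \cite[3.3]{sigma}. We leave out those which do not meet $Z$,
since they impose no condition below.) We write $i(\cP)$ for the index $i$ with
$Z\cap\ol{U}\subseteq Z_i$.

By smoothness, the $t$-adic completion of $\Gamma(\cP,\cO)$ is isomorphic to
$\Gamma(\cQ,\cO)[[t]]$, by an isomorphism over $O_K[[t]]$ which is the identity
modulo $t$. We regard such an isomorphism as part of the frame. It gives an
identification
\begin{equation}\label{tube}
\{y\in\cP_K\mid |t(y)|<1\}\cong\cQ_K\times A^1_K[0,1).
\end{equation}
An overconvergent isocrystal $\cE$ on $(X,\ol{X})/K$ is realized, for some
$\lam$, by a $\nabla$-module on the affinoid $\{|t|\geq\lam\}\subseteq\cP_K$.
Let $E_{\cE}$ be its restriction to $\cQ_K\times A^1_K(\lam,1)$. It is finitely
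generated, because it comes from an affinoid.

\begin{defn}[{\cite[3.9]{sigma}}]\label{defmon}
$\cE$ has $\Sigma$-unipotent monodromy if $Z-Z_{\sing}$ can be covered by frames
$(\cP,t)$ for which $E_{\cE}$ is eventually $\Sigma_{i(\cP)}$-unipotent.
\end{defn}

The choice of frames does not matter:

\begin{prop}[{\cite[3.10]{sigma}}]\label{indep}
Let $\Sigma$ be $\NID$ and $\NLD$. If $\cE$ has $\Sigma$-unipotent monodromy,
then $E_{\cE}$ is eventually $\Sigma_{i(\cP)}$-unipotent for every frame
$(\cP,t)$.
\end{prop}

\begin{rem}\label{curves}
For a curve this can be seen directly. Let $(\cP,t)$ and $(\cP',t')$ be frames
at the same point of $Z$. Shrinking them around this point does not change the
annuli. So we may assume that they have the same special fiber, that $t'$ is an
\'etale coordinate, and that $t'$ and $ut$ have the same reduction for some unit
$u$ on $\cP$. Uniqueness of \'etale lifts gives $(\cP',t')\cong(\cP,ut)$.
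Write $\cQ=\Spf O_L$. On the disc \eqref{tube} we have $u\in O_L[[t]]^{\times}$,
so $t$ and $ut$ define the same annuli. They also define isomorphic modules
$M_{\xi}$, because $(u/u(0))^{\xi}\in1+tO_L[[t]]$ for $\xi\in\Z_p$.
\end{rem}

\section{Proofs}

We first identify certain fibers of $E_{\cE}$ with the $\nabla$-modules
attached to transversal curves. Then we show that one sufficiently general
fiber detects $\Sigma$-unipotence.

\subsection{Geometric set-up}\label{setup}

We work in \'etale coordinates, a special case of the tubular neighborhoods
used in \cite[\S 2.1]{cut}.

\begin{defn}
A chart is a frame $(\cP,t)$ together with functions $x=(x_1,\dots,x_d)$ such
that $(x,t):\cP\lra\wh{\Af}^{d+1}_{O_K}$ is \'etale and \eqref{tube} is
compatible with $x$.
\end{defn}

Let $c\in Z-Z_{\sing}$ and let $\bar{t}$ be a local equation of $Z$ at $c$. Let
$\bar{x}_1,\dots,\bar{x}_d$ be any functions near $c$ such that
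$d\bar{x}_1,\dots,d\bar{x}_d,d\bar{t}$ is a basis of $\Omega^1_{\ol{X}/k}$ at
$c$; such functions exist because $Z$ is smooth at $c$. On a small affine
neighborhood $\ol{U}$ of $c$ the map $(\bar{x},\bar{t})$ is \'etale, so it lifts
to an \'etale map $(x,t):\cP\lra\wh{\Af}^{d+1}_{O_K}$. By \'etaleness, there is a
unique isomorphism of the $t$-adic completion of $\Gamma(\cP,\cO)$ with
$\Gamma(\cQ,\cO)[[t]]$ which preserves $x,t$ and is the identity modulo $t$.
Thus $(\bar{x},\bar{t})$ lifts to a chart around $c$.

Fix a chart. We call $z\in\cQ_K$ a \emph{test point} if $b:=x(z)$ belongs to
$O_K^d$. For any $b\in O_K^d$, the locus $\{x=b\}$ in $\cQ$ is \'etale over
$O_K$. So reduction $z\mapsto\bar{z}$ is a bijection from the test points over
$b$ to the points of $Z\cap\ol{U}$ over $\bar{b}\in k^d$, and the latter are
separable closed points.

The locus $\{x=b\}$ in $\cP$ is \'etale over $\wh{\Af}^1_{O_K}$ via $t$. For a
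test point $z$ over $b$, let $\cC_z$ be a connected affine open neighborhood of
$\bar{z}$ in this locus which contains no other point of $Z$. Its special fiber
is a transversal curve $\iota_z:\ol{C}_z\hra\ol{X}$ with $P=\{\bar{z}\}$, and
$(\cC_z,t)$ is a frame for this curve.

\begin{lem}\label{fiber}
The $\nabla$-module attached to $\iota_z^*\cE$ on the frame $(\cC_z,t)$ is the
fiber $(E_{\cE})_z$.
\end{lem}

\begin{proof}
The realization of $\iota_z^*\cE$ is the pull-back of that of $\cE$ along the
lift $\cC_z\hra\cP$ of $\iota_z$. Since \eqref{tube} is compatible with $x$ and
$t$, it identifies the locus $|t|<1$ in $(\cC_z)_K$ with $z\times A^1_K[0,1)$.
\end{proof}

The next lemma is the only place where the cardinality of $k$ plays a role.

\begin{lem}\label{point}
Suppose that $k$ is uncountable. For any countable subset
$S\subseteq\Gamma(\cQ_K,\cO)$, there is a test point $z$ such that
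$|a(z)|=|a|$ for all $a\in S$.
\end{lem}

\begin{proof}
After discarding $0$ and multiplying by powers of $\varpi$, we may assume that
each $a\in S$ lies in $\Gamma(\cQ,\cO)$ and has non-zero reduction $\bar{a}$ on
the $d$-dimensional integral variety $Y:=Z\cap\ol{U}$. It is enough to arrange
that $\bar{a}(\bar{z})\neq0$ for all $a\in S$, since then $|a(z)|=1=|a|$.

Consider the subsets $\Af^d_k-x(Y)$ and $x(\{\bar{a}=0\})$ $(a\in S)$ of
$\Af^d_k$. The first is a proper closed subset, and the closures of the others
have dimension less than $d$. So each lies in the zero set of a non-zero
polynomial. The coefficients of these polynomials generate a countable subfield
$k_0$ of $k$. Choose $\bar{b}\in k^d$ with coordinates algebraically independent
over $k_0$. Then $\bar{b}$ lies in none of the subsets. Hence there is a test
point over a lift $b\in O_K^d$ of $\bar{b}$, and it has the required property.
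\end{proof}

\subsection{A criterion on $\Sigma$-unipotence}

In this subsection we use the notation of Subsection \ref{annuli}, and $\Sigma$
is a subset of $\Z_p$ which is $\NID$ and $\NLD$.

\begin{thm}\label{onefiber}
Let $\fX=\Spm A$ be connected and let $E$ be a finitely generated
$\nabla$-module on $W_{\lam}$. There is a countable subset $S\subseteq A$ such
that, for every $z\in\fX$ with $|a(z)|=|a|$ for all $a\in S$, the following are
equivalent$:$
\begin{enumerate}
\item $E$ is eventually $\Sigma$-unipotent.
\item $E_z$ is eventually $\Sigma$-unipotent.
\end{enumerate}
\end{thm}

The proof uses three lemmas. The first and the third are standard in substance
(cf.\ \cite[\S 3]{kedlayaI}, \cite[\S\S 1--2]{sigma}), and we prove them for
completeness. In the first two, $L$ is a finite extension of $K$.

\begin{lem}\label{normal}
Let $E$ be a $\Sigma$-unipotent $\nabla$-module on $A^1_L(\lam,1)$. Then
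$E=\cO\otimes_LV$ for a finite-dimensional $\theta$-stable $L$-subspace
$V\subseteq\Gamma(E)$ on which all eigenvalues of $\theta$ lie in $\Sigma$.
\end{lem}

\begin{proof}
We use induction on the rank. If $E\neq0$, there is an exact sequence
$0\to E'\to E\to M_{\xi}\to0$ with $\xi\in\Sigma$ and with
$E'=\cO\otimes_LV'$ as in the statement. Put $N:=\theta|_{V'}$. Lift the
generator $1$ of $M_{\xi}$ to $e\in\Gamma(E)$ and write
$(\theta-\xi)e=\sum_nt^nu_n$ with $u_n\in V'$.

For $n\neq0$, the endomorphism $n+N-\xi$ of $V'$ is invertible by $\NID$.
By Cramer's rule and \eqref{nld}, its inverse has norm $O(\eta^{|n|})$ for every
$\eta>1$. As the interval $(\lam,1)$ is open, the series
$u:=\sum_{n\neq0}t^n(n+N-\xi)^{-1}u_n$ converges in $\Gamma(E')$. We have
$(\theta-\xi)(e-u)=u_0\in V'$, so we can take $V:=V'\oplus L(e-u)$.
\end{proof}

For a global section $v$ of a finitely generated $\nabla$-module $E$, let $H(v)$
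denote the closure of $\Q[\theta]v$ in $\Gamma(E)$. It is a
$\Q_p[\theta]$-submodule.

\begin{lem}\label{eigen}
Let $E$ be a $\Sigma$-unipotent $\nabla$-module on $A^1_L(\lam,1)$ and let
$0\neq v\in\Gamma(E)$. Then $H(v)$ contains an element $w\neq0$ with
$\theta w=\alpha w$ for some $\alpha\in\Sigma+\Z$.
\end{lem}

\begin{proof}
Take $V$ as in Lemma \ref{normal} and put $\mu:=\dim V$. Let
$V=\bigoplus_{\xi}V_{\xi}$ be the decomposition into generalized eigenspaces of
$\theta$, and let $\nu$ be the nilpotent part of $\theta|_V$, extended
$\cO$-linearly to $E$. We define the norms $|\cdot|_{\rho}$ by a basis of $V$
adapted to this decomposition. By $\NID$, the numbers $\beta=\xi+n$ $(n\in\Z)$
are pairwise distinct. So the Laurent expansion of $v$ can be written as
$$v=\sum_{\beta}v_{\beta},\qquad v_{\xi+n}\in t^nV_{\xi},$$
where $|v_{\beta}|_{\rho}\to0$ for each $\rho$. On $t^nV_{\xi}$, the operator
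$\theta$ acts as $\beta+\nu$. Fix $\alpha$ with $v_{\alpha}\neq0$. We claim that
$v_{\alpha}\in H(v)$.

Fix $h\geq1$ and put
$$f(T):=\binom{T-\alpha-1}{p^h-1}\in\Q_p[T].$$
Then $f(\Z_p)\subseteq\Z_p$. By Lucas' congruence, $f(\beta)$ is congruent
modulo $p$ to $1$ if $\beta\in\alpha+p^h\Z_p$, and to $0$ for all other
$\beta\in\Z_p$. By Taylor's formula, $f(\beta+\nu)=f(\beta)+\nu_{\beta}$, where
the endomorphisms $\nu_{\beta}$ of $V$ satisfy $\nu_{\beta}^{\mu}=0$ and are
bounded uniformly in $\beta\in\Z_p$. For $q=p^l\geq\mu$ we get
$$f(\beta+\nu)^q=f(\beta)^q+
\sum_{j=1}^{\mu-1}\binom{q}{j}f(\beta)^{q-j}\nu_{\beta}^j.$$
Let $l\to\infty$. The sum over $j$ tends to $0$, because
$\binom{q}{j}\in(q/j)\Z$. The term $f(\beta)^q$ tends to $1$ if
$\beta\in\alpha+p^h\Z_p$ and to $0$ otherwise. Both limits are uniform in
$\beta$. Hence
$$\sum_{\beta\in\alpha+p^h\Z_p}v_{\beta}
=\lim_{l\to\infty}f(\theta)^{p^l}v\ \in H(v).$$
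Now let $h\to\infty$. Every $\beta\neq\alpha$ eventually drops out of the sum on
the left, so this sum tends to $v_{\alpha}$. This proves the claim.

Since $(\theta-\alpha)^{\mu}v_{\alpha}=0$, we can take for $w$ the last non-zero
term of the sequence $(\theta-\alpha)^jv_{\alpha}$ $(j\geq0)$.
\end{proof}

\begin{lem}\label{sub}
Let $E$ be a $\nabla$-module on $W_{\lam}$, let $\xi\in\Z_p$, and let $F$ be the
kernel of $\theta-\xi$ on $\Gamma(E)$. Then $F$ defines a $\nabla$-module on
$\fX$, and the natural map $\pi_1^*F\otimes\pi_2^*M_{\xi}\lra E$ is an injective
morphism of $\nabla$-modules.
\end{lem}

\begin{proof}
Twisting by $M_{-\xi}$, we may assume that $\xi=0$. By integrability, the
component $\Gamma(E)\lra\Gamma(E)\otimes_A\Omega^1_A$ of $\nabla$ commutes with
$\theta$. As $\Omega^1_A$ is projective, it induces an integrable connection on
the $A$-module $F$, compatible with that of $E$. It remains to show that $F$ is
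finite over $A$ and that $\pi_1^*F\lra E$ is injective.

Both assertions can be checked after a finite extension of $K$. So we may assume
that there is $\gamma\in K$ with $\lam<|\gamma|<1$. Let
$\sigma:\fX\lra W_{\lam}$ be the section $t=\gamma$. It meets every connected
component of $W_{\lam}$. If $w\in F$ has the form $(t-\gamma)^ju$ with $j\geq1$,
then $\theta w=0$ gives $jtu=-(t-\gamma)\theta u$, so $u$ is divisible by
$t-\gamma$. Thus an element of $F$ which vanishes along $\sigma$ vanishes there
to infinite order, and so it is zero by the identity theorem.

Therefore $F\lra\Gamma(\fX,\sigma^*E)$ is injective, and $F$ is finite over the
noetherian ring $A$. The kernel of $\pi_1^*F\lra E$ is then a $\nabla$-module
whose pull-back by $\sigma$ is zero. Hence it has rank zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onefiber}]
If $E$ is eventually $\Sigma$-unipotent, so is every fiber, and we can take
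$S=\emptyset$. So assume that it is not. We must find $S$ such that (2) fails
at every point $z$ as in the statement.

Among all $\Sigma$-unipotent $\nabla$-submodules of $E|_{W_{\lam'}}$, for all
$\lam'\geq\lam$, choose one of maximal rank (possibly zero). Call it $E'$,
replace $\lam$ by the corresponding $\lam'$, and put $G:=E/E'$. Then $G$ is
non-zero and finitely generated. By maximality,
\begin{equation}\label{nosub}
\text{$G$ has no non-zero $\Sigma$-unipotent $\nabla$-submodule on any
$W_{\lam'}$.}
\end{equation}
Embed $G$ in $\cO^m$ as a direct summand and choose $0\neq v\in\Gamma(G)$. Let
$S\subseteq A$ be the set of all Laurent coefficients of all coordinates of all
elements of $\Q[\theta]v\subseteq R^m$. This set is countable, and it does not
change when $\lam$ is increased.

Suppose that $|a(z)|=|a|$ for all $a\in S$ and that $E_z$ is eventually
$\Sigma$-unipotent. After increasing $\lam$, the module $E_z$ is
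$\Sigma$-unipotent, and hence so is its quotient $G_z$. Give $\Gamma(G_z)$ the
norms coming from the induced embedding of $G_z$ in $\cO^m$. By the definition
of $S$,
$$|u_z|_{\rho}=|u|_{\rho}\qquad(u\in\Q[\theta]v,\ \lam<\rho<1).$$
So restriction is an additive bijection $\Q[\theta]v\lra\Q[\theta]v_z$ which
preserves every norm. The spaces $H(v)$ and $H(v_z)$ are the completions of its
source and its target. Therefore restriction gives a bijection
$$H(v)\overset{\sim}{\lra}H(v_z),$$
which commutes with $\theta$. In particular $v_z\neq0$.

By Lemma \ref{eigen}, $H(v_z)$ contains an eigenvector of $\theta$ with
eigenvalue $\xi+n$, for some $\xi\in\Sigma$ and $n\in\Z$. Hence $H(v)$ contains
such an eigenvector $w$. Then $t^{-n}w$ is a non-zero section of $G$ killed by
$\theta-\xi$. By Lemma \ref{sub}, this contradicts \eqref{nosub}.
\end{proof}

\subsection{Proof of the main theorem}

We return to the notation of Introduction, so that $\Sigma=\prod_i\Sigma_i$.

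\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume (1). Let $\iota:\ol{C}\hra\ol{X}$ be a transversal curve and let $c\in P$
lie on $Z_i$. Let $\bar{t}$ be a local equation of $Z$ at $c$, and let
$\bar{x}_1,\dots,\bar{x}_d$ generate the ideal of $\ol{C}$ at $c$, where $d$ is
the codimension. Since $\bar{t}$ is a uniformizer of $\ol{C}$ at the separable
point $c$, the form $d\bar{t}$ generates $\Omega^1_{\ol{C}/k}$ at $c$. Hence
$d\bar{x}_1,\dots,d\bar{x}_d,d\bar{t}$ is a basis of $\Omega^1_{\ol{X}/k}$ at
$c$. By Subsection \ref{setup}, $(\bar{x},\bar{t})$ lifts to a chart around $c$
with $\ol{C}\cap\ol{U}=\{\bar{x}=0\}$.

Let $z$ be the test point with $x(z)=0$ and $\bar{z}=c$. Then $\ol{C}_z$ is an
open neighborhood of $c$ in $\ol{C}$. By Proposition \ref{indep}, $E_{\cE}$ is
eventually $\Sigma_i$-unipotent, and hence so is $(E_{\cE})_z$. By Lemma
\ref{fiber}, the frame $(\cC_z,t)$ satisfies the condition of Definition
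\ref{defmon} for $\iota^*\cE$. As $c\in P$ was arbitrary, (2) follows.

Conversely, assume (2). Take any chart $(\cP,t,x)$ and put $i:=i(\cP)$. The
affinoid $\cQ_K$ is connected, since $\cQ$ is smooth with irreducible special
fiber. Let $S$ be the countable set given by Theorem \ref{onefiber} for
$E_{\cE}$ and $\Sigma_i$, and let $z$ be a test point given by Lemma \ref{point}
for $S$. By (2), $\iota_z^*\cE$ has $\Sigma_i$-unipotent monodromy. By Remark
\ref{curves} and Lemma \ref{fiber}, $(E_{\cE})_z$ is eventually
$\Sigma_i$-unipotent. By Theorem \ref{onefiber}, so is $E_{\cE}$. Since the
charts cover $Z-Z_{\sing}$, (1) follows.
\end{proof}

\begin{rem}
The proof of (2)$\,\Longrightarrow\,$(1) uses one curve in each chart. So, for
given $\cE$ and $\Sigma$, there are finitely many transversal curves on which it
suffices to check (2).
\end{rem}

\end{document}
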